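\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mitl}{\textsf{MITL}}
\newcommand{\emitl}{\textsf{EMITL}}
\newcommand{\uemitl}{\ensuremath{\textsf{EMITL}_{0,\infty}}}
\newcommand{\eecl}{\textsf{EECL}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\Ls}{\mathcal L}
\newcommand{\ec}[1]{\overset{\triangleright}{#1}}
\newcommand{\dn}{I^{\downarrow}}
\newcommand{\up}{I^{\uparrow}}
\newcommand{\sinit}{s_{\mathrm{in}}}

\title{A Short Proof that One-Sided Intervals Suffice\\ for Automata Modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric Interval Temporal Logic with automata modalities (\emitl{}) loses no
expressive power over timed words when its timing constraints are restricted to
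lower and upper bounds (\uemitl{}) or to event clocks (\eecl{}). This was
proved by Ho, using an induction on the interval and a five-way case analysis.
We give a short proof based on one identity. The positions at which an
automaton accepts are cut into blocks at every gap that is at least as long as
the constraining interval. A block cannot jump over the interval, so its lower
and upper bounds may be checked separately. The identity covers all bounded
intervals at once and gives a translation of singly exponential size.
\end{abstract}

\section{Introduction}

\paragraph{Timed logics.}
Metric Interval Temporal Logic (\mitl{})~\cite{AFH96} attaches non-singular
time intervals to the modalities of linear temporal logic. The intervals that
are easiest to handle are the \emph{one-sided} ones, such as $[0,3)$ and
$(2,\infty)$. Over signals these are enough to express all of \mitl{}, but over
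timed words they are not~\cite{HRS98,Raskin99}.

\paragraph{Automata modalities.}
The logic \emitl{}~\cite{Wilke94} allows any finite automaton $\A$ to serve as
a modality. Start $\A$ at the current position, and call each position where it
can accept a \emph{witness}. The formula $\A_I$ says that the delay to some
witness lies in $I$. Ho~\cite{Ho19} proved that in this logic one-sided
intervals are enough even over timed words. The obstacle is that the two bounds
of $I$, if checked separately, may be met by different witnesses.

\begin{example}\label{ex:blocks}
Suppose the witnesses have delays $0.2$, $0.9$, $1.9$ and $3.1$. Then
$\A_{<3}\wedge\A_{>2}$ holds, but $\A_{(2,3)}$ fails. Cutting at every gap of
length at least $1$ gives the blocks $\{0.2,0.9\}$, $\{1.9\}$ and $\{3.1\}$,
and no single block meets both bounds. Adding a witness with delay $2.5$ makes
$\A_{(2,3)}$ true and creates the block $\{1.9,2.5,3.1\}$, which does meet both.
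\end{example}

\paragraph{Contributions.}
We turn this example into a complete proof of Ho's theorem
(Theorem~\ref{thm:main}). For an interval such as $(a,b)$, we cut the witnesses
at gaps of length at least $b-a$, let $\B^m$ accept exactly on block number
$m$, and show that
\[
\A_{(a,b)}\;\equiv\;\bigvee_{0\le m\le b/(b-a)}
   \bigl(\B^m_{<b}\wedge\B^m_{>a}\bigr).
\]
The proof in~\cite{Ho19} works with unit intervals $(c,c+1)$ by induction on
$c$. Its inductive step has five cases, according to what happens about one
time unit before the witness. The proof here has no induction on the interval
and none of these cases, and it treats open and closed endpoints alike. The
only automata-theoretic tool is the subset construction. We also prove the
companion equivalence with \eecl{} (Theorem~\ref{thm:eecl}), so that the whole
equivalence of the three logics is established from the definitions. The
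PSPACE decision procedures of~\cite{Ho19} are a separate matter; we neither use
nor reprove them.

\paragraph{Related work.}
Counting long gaps is not a new idea. It occurs in the fourth of Ho's five
cases, and we also take from~\cite{Ho19} the device of testing the future of a
run by restarting the automaton from its current location. Ho and Madnani build
on that work to study counting and Pnueli modalities~\cite{HM23,HM24}, and show
that lower bounds can be eliminated too.

The closest later result is an identity of Ho, Krishna, Madnani, Majumdar and
Pandya for the `until' modality~\cite[Lemma~9]{MightyPPL}; see also the account
in~\cite[Section~3]{BSV26}. It expresses
$\varphi_1\mathbin{\mathbf U}_{(k,k+1)}\varphi_2$ by counting the
$\varphi_2$-positions whose next $\varphi_2$-position is at least one time unit
away. Each disjunct pairs a Pnueli formula with the negation of a second one,
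and a further `until' is added as a conjunct. Our closing witnesses are the
analogue of those positions for an arbitrary automaton. We use their number
differently: it partitions the witnesses, and the same automaton is then placed
under both bounds.

That a non-singular interval cannot distinguish between closely spaced
witnesses also underlies translations of \mitl{} into timed
automata~\cite{AFH96,MNP06}. In particular, Akshay et al.~\cite{Tempora} handle
`since' by storing the earliest and latest witnesses in time blocks as long as
the interval.

\section{Timed logics and automata}

\paragraph{Timed words.}
Fix a finite set $\mathsf{AP}$ of atomic propositions. A \emph{timed word} is an
infinite sequence $\rho=(\sigma_1,\tau_1)(\sigma_2,\tau_2)\cdots$, where
$\sigma_j\subseteq\mathsf{AP}$ and the timestamps $\tau_j\in\mathbb R_{\ge0}$
are non-decreasing and unbounded.

\paragraph{Intervals.}
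All intervals are subsets of $\mathbb R_{\ge0}$ with endpoints $a<b$ in
$\mathbb N\cup\{\infty\}$. An interval is \emph{one-sided} if it contains $0$
or is unbounded. We write $\dn$ and $\up$ for the downward and upward closures
of $I$ in $\mathbb R_{\ge0}$. Both are one-sided, and $I=\dn\cap\up$. For
instance, $I=(2,3]$ has $\dn=[0,3]$ and $\up=(2,\infty)$. The subscript $<d$
stands for $[0,d)$, and an omitted subscript stands for $[0,\infty)$.

\paragraph{Extended timed logics.}
The formulae of \emitl{} are given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\A_I .
\]
Here $p\in\mathsf{AP}$, $I$ is an interval, and $\A=\langle S,\sinit,\Delta,F\rangle$
is a non-deterministic finite automaton with locations $S$, initial location
$\sinit$, final locations $F$, and transitions $s\xrightarrow{\psi}s'$ labelled
by previously constructed formulae $\psi$. Numbering the labels gives the
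notation $\A_I(\varphi_1,\dots,\varphi_n)$ of~\cite{Ho19}.

Formulae are evaluated at positions of a timed word, with the usual clauses for
propositions and Boolean connectives. A \emph{run over $i,\dots,j$} is a path
from $\sinit$ with successive labels $\psi_i,\dots,\psi_j$ such that
$(\rho,\ell)\models\psi_\ell$ for $i\le\ell\le j$. For $j=i-1$ this is the empty
path. The set $W(\A,i)$ of \emph{witnesses} consists of those $j\ge i$ for
which some run over $i,\dots,j$ ends in $F$. Then
\[
(\rho,i)\models\A_I\quad\text{iff}\quad
\tau_j-\tau_i\in I\text{ for some }j\in W(\A,i).
\]
The fragment \uemitl{} uses only one-sided intervals. The logic \eecl{} has
the modalities $\ec\A_I$ in place of $\A_I$, where
\[
(\rho,i)\models\ec\A_I\quad\text{iff}\quad
W(\A,i)\ne\emptyset\text{ and }\tau_j-\tau_i\in I\text{ for }j=\min W(\A,i).
\]
Two formulae are \emph{equivalent} ($\equiv$) if they agree at every position
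of every timed word. Two logics are \emph{equally expressive} if each formula
of either has an equivalent in the other.

\section{Expressiveness}

We begin with two standard constructions on an automaton
$\A=\langle S,\sinit,\Delta,F\rangle$. To reason about them, we fix a timed
word $\rho$ and a position $i$; nothing that we construct depends on $\rho$ or
$i$. Put $W=W(\A,i)$. For $j\ge i-1$, let $P_j$ be the set of locations in
which the runs over $i,\dots,j$ end, so $P_{i-1}=\{\sinit\}$. Call
$P\subseteq S$ \emph{accepting} if $P\cap F\neq\emptyset$. Thus $j\ge i$ is a
witness iff $P_j$ is accepting.

The first is the subset construction. For $P,P'\subseteq S$, let $e(P,s)$ be the
disjunction of the labels of all transitions from $P$ to $s$ (false if there
are none), and let
\[
\chi(P,P')=\bigwedge_{s\in P'}e(P,s)\;\wedge\bigwedge_{s\in S\setminus P'}\neg e(P,s).
\]
For $j\ge i$, the formula $e(P_{j-1},s)$ holds at $j$ iff $s\in P_j$. Hence
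\begin{equation}\label{eq:subset}
(\rho,j)\models\chi(P_{j-1},P')\quad\text{iff}\quad P'=P_j .
\end{equation}

The second is an automaton $\A^P$ that skips one position and then resumes $\A$
from $P$. Add to $\A$ two non-final locations $u,v$, make $u$ the initial
location, and add $u\xrightarrow{\top}v$ as well as $v\xrightarrow{\psi}s'$ for
each transition $s\xrightarrow{\psi}s'$ with $s\in P$. Splitting runs of $\A$
after position $j\ge i$ gives
\begin{equation}\label{eq:resume}
W(\A^{P_j},j)=\{k\in W\mid k>j\}.
\end{equation}

\paragraph{Event clocks.}
An event-clock modality looks at one witness only, so its two bounds can be
checked separately. Conversely, a one-sided constraint can be checked on the
first or the last witness.

\begin{theorem}[Ho~\cite{Ho19}]\label{thm:eecl}
The logics \eecl{} and \uemitl{} are equally expressive over timed words.
\end{theorem}

\begin{proof}
By structural induction, it suffices to translate one modality whose labels
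belong to the target logic. We use two automata $\M$ and $\Ls$, each with
locations $2^S\cup\{f\}$, initial location $\{\sinit\}$ and sole final location
$f$.

Let $\M$ have the transitions $P\xrightarrow{\chi(P,P')}P'$ for non-accepting
$P'$ and $P\xrightarrow{\chi(P,P')}f$ for accepting $P'$.
By~\eqref{eq:subset}, its only witness is $\min W$, and it has none if $W$ is
empty. Therefore $\ec\A_I\equiv\M_{\dn}\wedge\M_{\up}$.

Conversely, if $0\in I$ then $\A_I\equiv\ec\A_I$. Suppose $I$ is unbounded. Let
$\Ls$ have the transitions $P\xrightarrow{\chi(P,P')}P'$ for all $P'$ and, for
accepting $P'$, a transition from $P$ to $f$ labelled
$\chi(P,P')\wedge\neg\ec\A{}^{P'}$. By~\eqref{eq:subset}
and~\eqref{eq:resume}, its only witness is $\max W$, and it has none if $W$ is
empty or infinite. An infinite $W$ always makes $\A_I$ true, as timestamps are
unbounded. Therefore $\A_I\equiv\ec\Ls_I\vee(\ec\A\wedge\neg\ec\Ls)$.
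\end{proof}

\paragraph{One-sided intervals.}
We now come to the main theorem. Its proof uses only~\eqref{eq:subset}
and~\eqref{eq:resume}.

\begin{theorem}[Ho~\cite{Ho19}]\label{thm:main}
The logics \emitl{} and \uemitl{} are equally expressive over timed words.
\end{theorem}

\begin{proof}
By structural induction, it suffices to express $\A_I$ in \uemitl{} when the
labels of $\A$ are in \uemitl{} and $I$ has finite endpoints $a<b$. Put $d=b-a$
and $t_j=\tau_j-\tau_i$. Call a witness $j$ \emph{closing} if no witness $k>j$
has $\tau_k-\tau_j<d$. For $j\ge i$, let $r(j)$ be the number of closing
witnesses strictly before $j$. \emph{Block $m$} is the set
$W_m=\{j\in W\mid r(j)=m\}$.

\smallskip
\emph{Each block is recognised by an automaton.}
Let $\kappa_P$ be $\neg\A^P_{<d}$ if $P$ is accepting, and false otherwise.
By~\eqref{eq:resume}, $\kappa_{P_j}$ holds at $j$ iff $j$ is a closing witness.
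Let $\B^m$ have locations $(2^S\times\{0,\dots,m\})\cup\{f\}$, initial location
$(\{\sinit\},0)$, sole final location $f$, and the following transitions for
all $P,P'\subseteq S$:
\begin{align*}
(P,n)&\xrightarrow{\ \chi(P,P')\wedge\neg\kappa_{P'}\ }(P',n)&&\text{for }n\le m,\\
(P,n)&\xrightarrow{\ \chi(P,P')\wedge\kappa_{P'}\ }(P',n+1)&&\text{for }n<m,\\
(P,m)&\xrightarrow{\ \chi(P,P')\ }f&&\text{for accepting }P'.
\end{align*}
All these labels are in \uemitl{}. By~\eqref{eq:subset} and induction on
$j\ge i$, a run over $i,\dots,j-1$ can end in $(P,n)$ iff $P=P_{j-1}$ and
$n=r(j)\le m$. So $f$ can be entered at position $j$ iff $r(j)=m$ and $P_j$ is
accepting. That is, $W(\B^m,i)=W_m$.

\smallskip
\emph{On a block, the two bounds can be checked separately.}
We claim that
\begin{equation}\label{eq:main}
\A_I\;\equiv\;\bigvee_{m=0}^{\lfloor b/d\rfloor}
\bigl(\B^m_{\dn}\wedge\B^m_{\up}\bigr).
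\end{equation}
The right-hand side is in \uemitl{}, so this will finish the proof.

Suppose that $j\in W$ and $t_j\in I$, and let $m=r(j)$. The $m$ closing
witnesses before $j$, followed by $j$ itself, are spaced at least $d$ apart.
Hence $md\le t_j\le b$, and $j$ makes both conjuncts of disjunct $m$ true.

Conversely, let $j,k\in W_m$ with $t_j\in\dn$ and $t_k\in\up$, and suppose that
$\A_I$ fails. Then every witness has delay at most $a$ or at least $b$.
Moreover $t_j\le a$ and $t_k\ge b$, so $j<k$. Let $h$ be the last witness
before $k$ with $t_h\le a$. Every witness after $h$ has delay at least $b$, so
$h$ is closing. Since $j\le h<k$, we get $r(j)<r(k)$, although both equal $m$.
This contradiction proves~\eqref{eq:main}.
\end{proof}

\paragraph{Size of the translation.}
We represent formulae as DAGs and write constants in binary. Let $|\A|$ be the
number of locations and transitions of $\A$, and put $N=\lfloor b/d\rfloor+1$.
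The right-hand side of~\eqref{eq:main} consists of $N$ pairs of modalities,
each with $O(N4^{|S|})$ transitions. Their labels are built from the original
labels and the shared formulae $\chi(P,P')$ and $\kappa_P$. One application
of~\eqref{eq:main} therefore adds $N^2\,2^{O(|\A|)}$ to the size. It creates
only one-sided modalities, which need no further rewriting. Thus every \emitl{}
formula $\varphi$ has an effectively computable \uemitl{} equivalent of size
$2^{O(|\varphi|)}$, whose constants do not exceed the largest constant of
$\varphi$.

\section{Conclusion}

Theorems~\ref{thm:eecl} and~\ref{thm:main} together show that \emitl{},
\uemitl{} and \eecl{} have the same expressive power over timed words. The
removal of two-sided intervals comes down to identity~\eqref{eq:main}. Its
proof does not use the assumptions that words are infinite and timestamps
unbounded, so Theorem~\ref{thm:main} also holds for finite words and Zeno
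words. We do not know whether the subset construction can be avoided, that is,
whether the translation can be made polynomial when constants are written in
unary.

\end{document}
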